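# Exponentiable functors and correspondences of (∞,n)-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the exponentiable functors of $(\infty,n)$-categories for every $n\le\omega$, extending the theorem of Giraud and Conduché. We then answer a question of Ayala and Francis on the classification of such functors. For $n\ge2$, in contrast with $n=1$, they have no classifying flagged $(\infty,n)$-category. The obstruction is a Beck–Chevalley condition. The exponentiable functors that satisfy it are classified by a symmetric monoidal flagged $(\infty,n)$-category $\mathrm{Corr}_n$, and no larger class of exponentiable functors is classifiable. This class contains the cocartesian fibrations (of a suitable variance) and all exponentiable functors whose vertical cells have adjoints.

## 1. Introduction

### 1.1 The problem and previous results

Rasekh [Ra] constructs Cartesian fibrations as complete Segal objects in right fibrations. He proposes this inductive viewpoint as a route to a theory of fibrations of $(\infty,n)$-categories. Two properties are central to such a theory. A fibration should be *exponentiable*, meaning that pullback along it has a right adjoint. Fibrations should also be classified by a universal example. We determine how far these properties extend.

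For $n=1$ the answer is known. Giraud [Gi] and Conduché [Co] characterized the exponentiable functors of ordinary categories. Lurie [Lu, §B.3] and Ayala–Francis [AF1] treated $\infty$-categories. Ayala and Francis also proved that exponentiable functors are classified by a flagged $\infty$-category $\mathrm{Corr}$ (a Segal space that need not be complete) containing both $\mathrm{Cat}$ and $\mathrm{Cat}^{op}$. Blom [Bl] extended this classification. Question 0.15 of [AF1] (arXiv numbering) asks:

> What are some $(\infty,n)$-categorical counterparts of an exponentiable fibration? […] For each such notion, is there a comprehensible flagged $(\infty,n)$-category that classifies this notion?

For $n\ge 2$ the known results concern special classes of functors.

- Every functor to a cell is exponentiable (Barwick–Schommer-Pries [BSP]).
- Cocartesian fibrations are classified by the higher category of higher categories (Nuiten [Nu]; for $n=\omega$, Loubaton [Lo] and Gepner–Heine [GH]; see also [MRR]).
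- Discrete Conduché functors and (co)cartesian fibrations are exponentiable ([Lo]; see also [AHM] for $n=2$).
- A functor is a cocartesian fibration if and only if it is exponentiable and locally cocartesian [GH].

To my knowledge, neither a Conduché criterion nor an answer to the question above was known for any $n\geq 2$.

### 1.2 Results

Let $1\le n\le\omega$, with $\omega-1=\omega$. We say "$n$-category" for $(\infty,n)$-category and write $C_k$ for the $k$-cell.

A functor $p:E\to B$ has fibres $E_a$ and *hom functors* $E(x,y)\to B(px,py)$. Its *iterated hom functors* are those obtained by passing to hom functors $k$ times, $0\le k<n$. They include $p$ itself.

For a functor of $(n-1)$-categories $\sigma:U\to B(a,b)$, put
$$E_\sigma(x,y)=U\times_{B(a,b)}E(x,y),\qquad x\in E_a,\ y\in E_b.$$
This is an $(E_a,E_b)$-bimodule. Given also $\tau:U'\to B(b,c)$, let $\tau\sigma:U\times U'\to B(a,c)$ be the composite. Composition in $E$ induces
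$$\mu_{\sigma,\tau}:E_\sigma\otimes_{E_b}E_\tau\longrightarrow E_{\tau\sigma}.$$

**Theorem A.** *For a functor $p:E\to B$ of $n$-categories, the following are equivalent.*

*(a) $p$ is exponentiable.*

*(b) For all integers $0\le k<m\le n$ and every composable pair $C_m\sqcup_{C_k}C_m\to B$, pullback along $p$ preserves this pushout.*

*(c) For every iterated hom functor of $p$, the map $\mu_{\sigma,\tau}$ is an equivalence whenever $U$ and $U'$ are cells.*

*(d) Every hom functor of $p$ is exponentiable, and $\mu_{\sigma,\tau}$ is an equivalence for all $\sigma,\tau$.*

A *flagged $n$-category* is a presheaf of spaces on $\Theta_n$ satisfying the Segal conditions [AF2]. Call a class of functors *classifiable* if the space of its members over $B$ is naturally equivalent to $\mathrm{Map}(B,X)$ for a large flagged $n$-category $X$. Then $X(\theta)$ must be the space of members over $\theta$. Let $\mathrm{Exp}_n(\theta)$ be the space of all exponentiable functors to $\theta$.

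**Theorem B.** *For $n\ge2$, the presheaf $\mathrm{Exp}_n$ is not Segal, so exponentiable functors are not classifiable. No classifiable class of exponentiable functors contains both the fibrations and the functors obtained from them by reversing all cells.*

Our variance convention for fibrations is fixed in §2. The next definition isolates the obstruction.

**Definition.** A map $F:E\to E'$ over $B$ is *exact* if, for every $\sigma:U\to B(a,b)$ and $x\in E_a$, the canonical map
$$\beta_\sigma:(F_b)_!\,E_\sigma(x,-)\longrightarrow E'_\sigma(Fx,-)$$
is an equivalence. Here $(F_b)_!$ is enriched left Kan extension along $E_b\to E'_b$.

The *vertical whiskerings* of $p$ are the maps $u^*:E(x,y)\to E(x',y)$ and $v_*:E(x,y)\to E(x,y')$ over $B(a,b)$ given by $1$-morphisms $u$ of $E_a$ and $v$ of $E_b$.

A functor is *regular* if it is exponentiable and the vertical whiskerings of all its iterated hom functors are exact.

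For $n=0$ we call all maps exact and regular. Thus for $n=1$, regular means exponentiable. Let $\mathrm{Reg}(B)$ be the $\infty$-category of regular functors to $B$ and exact maps.

**Theorem C.** *Let $1\le n\le\omega$.*

1. *The functor $\theta\mapsto\mathrm{Reg}(\theta)$ satisfies the Segal conditions. Hence $\mathrm{Corr}_n(\theta)=\mathrm{Reg}(\theta)^\simeq$ is a flagged $n$-category. It is symmetric monoidal under the cartesian product, and naturally in $B$,*
$$\mathrm{Map}(B,\mathrm{Corr}_n)\simeq\mathrm{Reg}(B)^\simeq .$$
2. *Fibrations are regular, and maps of fibrations are exact.*
3. *If $K$ is a Segal subpresheaf of $\mathrm{Exp}_n$ containing $\mathrm{Corr}_n$, then $K=\mathrm{Corr}_n$.*

The objects of $\mathrm{Corr}_n$ are all $n$-categories. Its $1$-morphisms are all bimodules valued in $(n-1)$-categories, composed by tensor product. Its $k$-morphisms are bimodules valued in the $(k-1)$-morphisms of $\mathrm{Corr}_{n-1}$, on which $1$-morphisms act by exact maps. For $n=1$ it is the $\mathrm{Corr}$ of [AF1].

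Reversing cells gives maximal classes for the other variances. There is also an answer that needs no choice of variance. Say that $p$ has *vertical adjoints* if, for $0<j<n$, every $j$-morphism of $E$ with invertible image in $B$ has a left and a right adjoint.

**Theorem D.** *Exponentiable functors with vertical adjoints are regular. They are classified by a symmetric monoidal flagged subcategory $\mathrm{Corr}_n^{\rm adj}\subset\mathrm{Corr}_n$.*

The main technical step is Theorem 6.1: colimits of regular functors along exact maps are regular and stable under every base change.

Several ideas have antecedents. The form of A(d) parallels the criterion of Clementino–Hofmann–Stubbe for quantaloid-enriched categories [CHS]. Exact maps are modelled on Guitart's exact squares [Gu]. Constructing a classifier by checking Segal conditions follows [AF1]. Computing colimits of fibrations over objects of $\Theta$ appears in [Lo, §3.2.3].

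## 2. Foundations

Let $\mathcal C_n$ be the $\infty$-category of small $n$-categories, where $\mathcal C_\omega$ is the limit of the $\mathcal C_d$ along the core functors. Put $V=\mathcal C_{n-1}$ and $E_{B'}=B'\times_BE$. We use four standard facts.

**(F1) Enrichment** [Re, BR, Ha1; Lo, GH for $n=\omega$]. The $\infty$-category $\mathcal C_n$ is presentable and cartesian closed. For $n\ge1$ it is the $\infty$-category of complete $V$-enriched $\infty$-categories. For $d\le n$, the inclusion $\mathcal C_d\subset\mathcal C_n$ has both adjoints.

In particular, $p$ is exponentiable if and only if $B'\mapsto E_{B'}$ preserves colimits.

**(F2) Bimodules** [Ha2, Hi, He]. Let $\mathrm{Bim}(A,D)$ be the $\infty$-category of $V$-functors $A^{op}\times D\to V$. Its limits and colimits are pointwise, and $\mathrm{Bim}$ takes colimits in either variable to limits. The tensor product $(M\otimes_DN)(x,z)$ is the colimit of the bar diagram
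$$M(x,y_0)\times D(y_0,y_1)\times\dots\times D(y_{k-1},y_k)\times N(y_k,z),$$
indexed by $[k]\in\Delta^{op}$ and $(y_0,\dots,y_k)\in(D^\simeq)^{k+1}$. It is associative and unital. In each variable it preserves colimits and products with objects of $V$. Restriction along $g:D\to D'$ has the left adjoint $g_!M=M\otimes_DD'(g-,-)$, and similarly in the other variable.

**(F3) Collages** [Hi, §8.3; GH, §4.1]. Taking the two fibres and the homs between them identifies $\mathcal C_n/[1]$ with the $\infty$-category of triples $(A,D,M)$, where $M\in\mathrm{Bim}(A,D)$. A morphism of triples consists of functors $f,g$ and a map $M\to(f,g)^*M'$. The $n$-category corresponding to a triple is its *collage*.

Let $\Sigma U$ be the collage of $(*,*,U)$. A functor $\Sigma U\to B$ consists of objects $a,b$ and a map $\sigma:U\to B(a,b)$, and then $E_{\Sigma U}$ is the collage of $E_\sigma$. A functor *to* $\Sigma U$ is the collage of a *bimodule over $U$*, that is, a bimodule with a map to the constant bimodule $U$.

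Put $C_k=\Sigma^k*$, and let $\Sigma(U_1,\dots,U_m)$ be obtained by gluing the $\Sigma U_i$ end to end. Let $\Theta_0=\{*\}$. Let $\Theta_d\subset\mathcal C_d$ be the full subcategory on the $\Sigma(\theta_1,\dots,\theta_m)$ with $m\ge 0$ and $\theta_i\in\Theta_{d-1}$, and let $\Theta_\omega=\bigcup\Theta_d$.

**(F4) Presentation** [Re; Lo for $n=\omega$]. The nerve $N:\mathcal C_n\to\mathcal P(\Theta_n)$ is fully faithful and has a left adjoint $L$. Its image consists of the presheaves local for the following maps and their iterated suspensions:

- the Segal maps $\Sigma\theta_1\vee\dots\vee\Sigma\theta_m\to\Sigma(\theta_1,\dots,\theta_m)$, with source glued in presheaves;
- the completeness map $J\to *$, where $J$ is the strict nerve of the free isomorphism.

Here $\Sigma:\mathcal P(\Theta_{n-1})\to\mathcal P(\Theta_n)_{*\sqcup*/}$ is the colimit-preserving extension of suspension. The *Segal conditions* ask for locality only with respect to the Segal maps and their suspensions. The cells generate $\mathcal C_n$ and its slices under colimits.

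**Fibrations.** A $1$-morphism $x\to y$ of $E$ is *cocartesian* if
$$E(y,z)\to E(x,z)\times_{B(px,pz)}B(py,pz)$$
is an equivalence for all $z$. A *cocartesian cell* is a cocartesian $1$-morphism of an iterated hom functor. We call $p$ a *fibration* if every iterated hom functor has cocartesian lifts of $1$-morphisms and has composition maps that preserve cocartesian cells. A *map of fibrations* is a map over $B$ preserving cocartesian cells. Reversing the even-dimensional cells gives the usual convention for cocartesian fibrations, in which the variance alternates.

**Lemma 2.1.** *Let $d\le n$ and $B\in\mathcal C_d$. Every map to $B$ from an object of $\Theta_n$ factors through an object of $\Theta_d$. Moreover*
$$\mathcal C_n/B\simeq\lim_{\theta\in\Theta_d/B}\mathcal C_n/\theta,\qquad E\simeq\operatorname*{colim}_{\theta\in\Theta_d/B}E_\theta\quad\text{for every }E\to B.$$

*Proof.* The left adjoint $\mathcal C_n\to\mathcal C_d$ sends $\Theta_n$ into $\Theta_d$ by collapsing the cells of dimension greater than $d$. This gives the factorization. It also shows that $\Theta_d/B\to\Theta_n/B$ is a right adjoint, hence cofinal. So we may assume $d=n$.

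Both formulas hold for presheaves by descent, and applying $L$ gives the second. For the first, the maps in (F4) have representable targets. Therefore a presheaf over $NB$ is local if and only if its pullbacks to all representables are local. ∎

The projection $(A,D,M)\mapsto(A,D)$ is a cartesian and cocartesian fibration of $\infty$-categories with cocomplete fibres. Colimits of collages are therefore given by
$$\operatorname{colim}(A^i,D^i,M^i)=\bigl(A,\ D,\ \operatorname{colim}\,(f_i,g_i)_!M^i\bigr),\tag{1}$$
where $f_i:A^i\to A$ and $g_i:D^i\to D$ are colimit cocones.

**Lemma 2.2.**

*(a) The collage functor $\mathrm{Bim}(A,D)\to(\mathcal C_n)_{A\sqcup D/}$ preserves and reflects colimits.*

*(b) Restriction of $n$-categories over $[m]$ to an interval $[i,j]$ preserves colimits.*

*(c) Let $E'\to[0,j]$ and $E''\to[j,m]$ have the common fibre $D$ over $j$. Then $P=E'\sqcup_DE''$ restricts to $E'$ and $E''$. For $x$ over $i<j$ and $z$ over $k>j$, composition induces an equivalence $E'(x,-)\otimes_DE''(-,z)\simeq P(x,z)$.*

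*Proof.* The functor in (a) is conservative, and it preserves colimits by (1). Restriction to an initial or final interval is a fibre of a composite $E\to[m]\to[1]$, so (1) gives (b).

The first claim of (c) follows from (b). For the second, project to $[1]$ with fibres $\{<j\}$ and $\{\ge j\}$. By (1), the bimodule of $P$ is the left Kan extension of that of $E'$ along $D\to E''$. ∎

In particular, the hom from $i$ to $k\geq i$ in $\Sigma(U_1,\dots,U_m)$ is $U_{i+1}\times\dots\times U_k$.

We also use that a subobject of a colimit which receives the whole cocone is the entire colimit, since its inclusion has a section. For example, the maps of a colimit cocone are jointly surjective on equivalence classes of objects.

## 3. Proof of Theorem A

The implication (a)⇒(b) is immediate.

**(b)⇒(c).** We have $C_m\sqcup_{C_0}C_m=\Sigma(C_{m-1},C_{m-1})$. By Lemma 2.2(c), the case $k=0$ of (b) says that $\mu_{\sigma,\tau}$ is an equivalence for $U=U'=C_{m-1}$. Cells of unequal dimensions follow by taking retracts.

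For $k>0$, the pushout in (b) is the suspension of $C_{m-1}\sqcup_{C_{k-1}}C_{m-1}$. By Lemma 2.2(a), every hom functor of $p$ again satisfies (b). Iterating gives (c).

**(c)⇒(a).** We prove the following by induction on the integer $d$.

> For every $n\ge d$ and every $p$ satisfying (c), the functor $B'\mapsto E_{B'}$ preserves colimits of $d$-categories over $B$.

For $n=0$ condition (c) is empty. Let $N_d$ be the restriction of the nerve to $\Theta_d$. Let
$$\Phi_d:\mathcal P(\Theta_d)/N_dB\to\mathcal C_n$$
be the colimit-preserving extension of $\theta\mapsto E_\theta$. By Lemma 2.1, $\Phi_d(N_dB')=E_{B'}$ for every $d$-category $B'$ over $B$. The $\infty$-category of $d$-categories over $B$ is the localization of $\mathcal P(\Theta_d)/N_dB$ at the maps of (F4) lying over $N_dB$. So it suffices to show that $\Phi_d$ inverts these maps.

For $d=0$ there are none. Let $d\ge1$. The hom functors of $p$ satisfy (c). By induction, $\sigma\mapsto E_\sigma$ preserves colimits of $(d-1)$-categories over $B(a,b)$.

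*The completeness map.* On presheaves mapping to $N_dB$ through an object $b$, the functor $\Phi_d$ is $X\mapsto LX\times E_b$. Indeed, both functors preserve colimits and they agree on representables. Hence $J\to*$ is inverted.

*Suspended maps.* For $X\to N_{d-1}B(a,b)$, let $\sigma:LX\to B(a,b)$ be the adjoint map. Then $\Phi_d(\Sigma X)$ is the collage of $E_\sigma$. Indeed, by induction and Lemma 2.2(a), both are colimit-preserving functors of $X$ with values under $E_a\sqcup E_b$, and they agree on representables. So $\Phi_d$ inverts the suspension of every map that $L$ inverts.

*Segal maps.* For $U,U'\in\mathcal C_{d-1}$, the source and target of $\mu_{\sigma,\tau}$ preserve colimits in $\sigma$ and in $\tau$ separately. For the target this uses cartesian closure. By (c), $\mu_{\sigma,\tau}$ is therefore an equivalence for all $U,U'\in\mathcal C_{d-1}$.

Now let $\theta=\Sigma(\theta_1,\dots,\theta_m)\in\Theta_d$ map to $B$. Take $U=\theta_{i+1}\times\dots\times\theta_{m-1}$ and $U'=\theta_m$ for each $i<m-1$. Lemma 2.2(c) shows that $E_\theta$ is the pushout of its restrictions to $[0,m-1]$ and $[m-1,m]$. Induction on $m$ shows that the Segal map is inverted.

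This completes the induction, and proves (a) for finite $n$. For $n=\omega$, each map of (F4) is left Kan extended from some $\Theta_d$, so $\Phi_\omega$ inverts all of them.

**(c)⇔(d).** Under (c), the hom functors are exponentiable by what we have proved. The colimit argument above then applies to arbitrary $U,U'$, giving (d). Conversely, (d) implies (c) by applying (a)⇒(c) to the hom functors. ∎

**Corollary 3.1.** *The collage of a bimodule $M$ over $U$ is exponentiable over $\Sigma U$ if and only if every $M(x,y)\to U$ is exponentiable. In particular, as in [BSP], every functor to a cell is exponentiable.*

*Proof.* Apply A(d). The other hom functors have target $*$ or $\emptyset$, so they are exponentiable. For a composable pair $\sigma,\tau$ in $\Sigma U$, either one has empty domain or one lands in a trivial endomorphism category. In the first case both sides of $\mu$ are empty. In the second, $\mu$ is an equivalence by unitality. The last statement follows by induction on the dimension of the cell. ∎

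## 4. Proof of Theorem B

Let $D=[1]$. Consider a covariant module $M(0)\to M(1)$ and a contravariant module $N(1)\to N(0)$. The module $M$ is the pushout of
$$M(0)\times D(0,-)\leftarrow M(0)\times D(1,-)\to M(1)\times D(1,-).$$
Hence
$$M\otimes_DN\simeq\bigl(M(0)\times N(0)\bigr)\sqcup_{M(0)\times N(1)}\bigl(M(1)\times N(1)\bigr).\tag{2}$$

Take the following modules over $U=[1]$:
$$M=\bigl(\{1\}\subset[1]\bigr),\qquad N=\bigl(\{0\}\subset[1]\bigr).$$
Their collages are functors to $C_2$, so they are exponentiable. The target fibre of the first and the source fibre of the second are both $D$.

Suppose an exponentiable functor $E\to\Sigma([1],[1])=C_2\sqcup_{C_0}C_2$ restricts to these two. By A(d) and (2), its hom functor between the two extreme objects is
$$[2]\simeq(\{1\}\times[1])\sqcup_{(1,0)}([1]\times\{0\})\longrightarrow[1]\times[1],$$
and this functor is exponentiable.

The long edge of $[2]$ lies over the diagonal of the square. The diagonal also factors through $(0,1)$, where the fibre is empty. For that factorization, $\mu$ has empty source and nonempty target. This contradicts Theorem A. So $\mathrm{Exp}_n$ is not Segal, and no Segal subpresheaf contains both collages.

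The collage of $M$ is a fibration. Indeed, the fibres of $M$ over $0$ and $1$ are the corepresentable modules $D(1,-)$ and $D(0,-)$, and $\{1\}\subset[1]$ is a map of left fibrations over $[1]$. The collage of $N$ is obtained from that of $M$ by reversing all cells. ∎

**Remark.** The proofs of Theorems A and B use only (F1)–(F4). These facts hold for strict $n$-categories, with sets in place of spaces and with completeness omitted; (F4) is then Berger's nerve theorem [Be]. So the same criterion and counterexample apply to strict $n$-functors.

## 5. Exact maps

**Lemma 5.1.**

*(a) Exact maps are stable under composition and base change. If $G_i:E^i\to E$ are exact and jointly surjective on objects, then $F:E\to E'$ is exact if and only if all $FG_i$ are.*

*(b) An exact map which is an equivalence on all fibres is an equivalence.*

*(c) Every map over $*$ is exact. For $K\in\mathcal C_n$, a map $F:E\times K\to E'$ over $B$ is exact if and only if $F(-,k)$ is exact for every object $k$.*

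*(d) A map between exponentiable functors is exact if its base changes to all cells are exact.*

*(e) Every functor to $*$ is regular, and regular functors are stable under base change. A functor is regular if its base changes to all $\theta\in\Theta_n$ are regular.*

*Proof.* For $n=0$ these statements are clear. Let $n\ge1$.

(a) A base change of $F$ has the maps $\beta_\sigma$ of $F$, for suitable $\sigma$, as its comparison maps. The map $\beta$ for $FG$ at $x$ is the composite of $(F_b)_!\beta^G$ with the map $\beta^F$ at $Gx$. This gives composition and cancellation.

(b) The map is essentially surjective. The maps $\beta_\sigma$ with $\sigma=\mathrm{id}_{B(a,b)}$ show that it is fully faithful.

(c) Over a point, $E_\sigma(x,-)=U\times E(x,-)$, whose left Kan extension is $U\times E'(Fx,-)$. Next, left Kan extension along $E_b\times\{k\}\to E_b\times K$ sends $E_\sigma(x,-)$ to $E_\sigma(x,-)\times K(k,-)$. So the maps $E\times\{k\}\to E\times K$ are exact, and (a) applies.

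(d) By Theorem A, both sides of $\beta_\sigma$ preserve colimits in $\sigma$. So it suffices to take $U$ to be a cell, and then $\Sigma U$ is a cell.

(e) The first statement follows from (c) and the second from (a). For the last, $p$ is exponentiable by A(b). A cell in the base of an iterated hom functor is a cell of $B$. Therefore a vertical whiskering, restricted to a cell of its base, is a vertical whiskering of an iterated hom functor of some $E_{C_j}\to C_j$. Now apply (d). ∎

Call a bimodule $M$ over $U$ *regular* if every $M(x,y)\to U$ is regular and $1$-morphisms act on both sides by exact maps. We record three consequences of Corollary 3.1 and Lemma 5.1.

- $M$ is regular if and only if its collage is regular over $\Sigma U$.
- Every bimodule over $*$ is regular.
- If $M$ is regular, the action maps $M(x,y)\times D(y,y')\to M(x,y')$ are exact, and likewise on the other side.

We write $E_{ab}$ and $\beta_{ab}$ for $E_\sigma$ and $\beta_\sigma$ when $\sigma=\mathrm{id}_{B(a,b)}$. A functor is regular if and only if it is exponentiable and all the bimodules $E_{ab}$ are regular.

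## 6. Products and colimits of regular functors

**Theorem 6.1.** *For every $n$-category $B$ the following hold.*

**(P)** *Fibre product over $B$ preserves regular functors and exact maps between them.*

**(C)** *Let $(E^i)$ be a small diagram in $\mathrm{Reg}(B)$, with colimit $E$ in $\mathcal C_n/B$. Then $E$ is regular, the maps $E^i\to E$ are exact, and the colimit is preserved by every base change $B'\to B$.*

Let $H(d)$ be this assertion for all $n\ge d$ and all $B\in\mathcal C_d$. External products and fibre products are obtained from each other by base change. So (P) for all bases in $\mathcal C_d$ is equivalent to the corresponding statement for external products. We prove $H(d)$ by induction.

### Reduction to pasting schemes

**Lemma 6.2.** *Let $d\le\omega$. Suppose that for every $B\in\Theta_d$, (P) holds, the colimit in (C) is regular, and the maps $E^i\to E$ are exact. Then $H(d)$ holds.*

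*Proof.* Statement (P) follows from Lemmas 2.1 and 5.1(d),(e).

For (C), first take $g:\theta'\to\theta$ in $\Theta_d$ and a diagram over $\theta$. Consider the comparison map
$$\operatorname{colim}g^*E^i\to g^*E .$$
It is exact by the hypothesis for $\theta$ and $\theta'$ and Lemma 5.1(a). It is an equivalence on fibres by Lemma 2.2(b). So it is an equivalence by Lemma 5.1(b).

Now let $B\in\mathcal C_d$. The regular functors $G_\theta=\operatorname{colim}_iE^i_\theta$, for $\theta\in\Theta_d/B$, are compatible under base change. By Lemma 2.1 they are the base changes of a functor $G\to B$, and
$$G=\operatorname*{colim}_\theta\operatorname*{colim}_iE^i_\theta=\operatorname*{colim}_iE^i=E.$$
By Lemmas 2.1 and 5.1(d),(e), $E$ is regular and the maps $E^i\to E$ are exact.

Finally, consider $\operatorname{colim}E^i_{B'}\to E_{B'}$ for an arbitrary $B'\to B$. Both sides preserve colimits in $B'$, since the $E^i$ and $E$ are exponentiable. So we may take $B'=C_k$. The case $k\le d$ has been proved. For $k>d$, the map to $B$ factors through $C_k\to C_d$, which is exponentiable by Corollary 3.1. ∎

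Over a point every functor is regular and every map is exact, so $H(0)$ holds. Lemma 6.2 also shows that $H(\omega)$ follows from the $H(d)$ with $d$ finite.

For the rest of this section, fix $d\ge1$ and **assume $H(d-1)$**.

### Tensor products

**Lemma 6.3.** *Let $M\in\mathrm{Bim}(A,D)$ and $N\in\mathrm{Bim}(D,A')$ be regular over $U,U'\in\mathcal C_{d-1}$.*

*(i) The maps $M(x,y)\times N(y,z)\to(M\otimes_DN)(x,z)$ over $U\times U'$ are exact and jointly surjective on objects.*

*(ii) $M\otimes_DN$ is regular over $U\times U'$. Its formation commutes with arbitrary base change in $U$ and $U'$.*

*(iii) Left Kan extension $g_!$, in either variable, preserves regular bimodules over $U$ and commutes with base change on them. The unit $M\to g^*g_!M$ is pointwise exact. If $M'$ is regular and $M\to g^*M'$ is pointwise exact, then so is its adjoint $g_!M\to M'$.*

*Proof.* By (P), the terms of the bar diagram are regular over $U\times U'$. Each face or degeneracy map is a product of identities with an action map or with a map over $*$. By (P) it is exact. So the bar diagram lies in $\mathrm{Reg}(U\times U')$, and (C) applies to it.

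Every term maps to a term of degree zero, which gives (i). It also follows from (C) that the values of $M\otimes_DN$ are regular and commute with base change. The $1$-morphisms of $A$ and $A'$ act exactly on the terms of degree zero. They therefore act exactly on the colimit, by (i) and Lemma 5.1(a). This proves (ii).

For (iii), take $N=D'(g-,-)$ over $*$. The unit is the composite of exact maps
$$M(x,y)\to M(x,y)\times D'(gy,gy)\to(g_!M)(x,gy).$$
The restriction of $g_!M\to M'$ to a term of degree zero is
$$M(x,y)\times D'(gy,y')\to M'(x,gy)\times D'(gy,y')\to M'(x,y'),$$
which is exact. Apply (i) and Lemma 5.1(a). The argument in the other variable is the same. ∎

**Lemma 6.4.** *Let $B\in\mathcal C_d$, and let $F:E\to E'$ be a map over $B$ with $E$ regular. Then $F$ is exact if and only if all $\beta_{ab}$ are equivalences. In that case the maps $E(x,y)\to E'(Fx,Fy)$ are exact.*

*Proof.* By Lemma 6.3(iii), each $\beta_\sigma$ is a base change of $\beta_{ab}$. The map on homs is the unit of $(F_b)_!$ followed by $\beta_{ab}$, and the unit is pointwise exact. ∎

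**Lemma 6.5.** *Let $B=\Sigma(U_1,\dots,U_m)$ with $U_j\in\mathcal C_{d-1}$.*

*(i) Given regular functors over the $\Sigma U_j$ with matching fibres, their iterated pushout $P$ is regular over $B$ and restricts to the given functors.*

*(ii) A map $F:E\to E'$ of regular functors over $B$ is exact if its restrictions to the $\Sigma U_j$ are exact.*

*Proof.* (i) Let $M_j$ be the given bimodules. By Lemma 2.2(c), $P$ has the stated restrictions and
$$P_{ik}=M_{i+1}\otimes\dots\otimes M_k,\qquad P_{ij}\otimes_{P_j}P_{jk}\simeq P_{ik}\quad(i\le j\le k).$$
By Lemma 6.3(ii), the $P_{ik}$ are regular, and every $\mu_{\sigma,\tau}$ with nonempty domains is a base change of one of these equivalences. So $P$ is exponentiable by A(d), and hence regular.

(ii) We show that $\beta_{ik}$ is an equivalence by induction on $k-i$. For $k-i\le1$ this is given. For $i<j<k$, A(d) identifies $\beta_{ik}$ with the composite
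$$\begin{aligned}
E_{ij}(x,-)\otimes_{E_j}(F_k)_!E_{jk}
&\xrightarrow{\ \beta_{jk}\ }E_{ij}(x,-)\otimes_{E_j}E'_{jk}(F-,-)\\
&\simeq\bigl((F_j)_!E_{ij}(x,-)\bigr)\otimes_{E'_j}E'_{jk}\\
&\xrightarrow{\ \beta_{ij}\ }E'_{ij}(Fx,-)\otimes_{E'_j}E'_{jk}.
\end{aligned}$$
This is an equivalence by induction. Conclude by Lemma 6.4. ∎

### The inductive step

**Products.** Let $E\to B$ and $E'\to B'$ be regular, with $B,B'\in\mathcal C_d$. Their external product is exponentiable, being a composite of base changes of exponentiable functors. Its hom functors and vertical whiskerings are external products. So it is regular by $H(d-1)$.

Left Kan extension commutes with external products of modules. This follows from the bar formula, because $\Delta^{op}$ is sifted and $V$ is cartesian closed. So for a product of two exact maps, each $\beta_{(a,a')(b,b')}$ is the equivalence $\beta_{ab}\times\beta_{a'b'}$. Lemma 6.4 now gives (P).

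**Colimits over $\Sigma U$, for $U\in\mathcal C_{d-1}$.** Write $E^i=(A^i,D^i,M^i)$ and $E=(A,D,M)$ as in (1). The bimodules $(f_i,g_i)_!M^i$ are regular by Lemma 6.3(iii). The transition maps between them are pointwise exact by Lemmas 6.4 and 6.3(iii). By $H(d-1)$, each $M(x,y)$ is regular and its colimit cocone consists of exact maps. Lemma 5.1(a) then shows that $1$-morphisms act exactly on $M$. So $E$ is regular.

To see that $E^i\to E$ is exact, put $N^i=(g_i)_!M^i\in\mathrm{Bim}(A^i,D)$. For a transition map $(f,g):E^i\to E^j$, exactness gives $g_!M^i\simeq f^*M^j$. Applying $(g_j)_!$ gives $N^i\simeq f^*N^j$. Thus $(N^i)$ is an object of the target of the equivalence
$$\mathrm{Bim}(A,D)\xrightarrow{\ \simeq\ }\lim_i\mathrm{Bim}(A^i,D).$$
The inverse of this equivalence is its left adjoint, which sends $(N^i)$ to $\operatorname{colim}(f_i)_!N^i=M$. So the unit maps $(g_i)_!M^i\to f_i^*M$ are equivalences. These are the maps $\beta_{01}$ for $E^i\to E$. The remaining $\beta_{ab}$ are equivalences automatically, and Lemma 6.4 applies.

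**Colimits over $\theta=\Sigma(\theta_1,\dots,\theta_m)\in\Theta_d$.** By Lemma 2.2(b), the restriction of $E$ to $\Sigma\theta_j$ is the colimit of the restrictions of the $E^i$. By the previous case it is regular, with exact cocone. Each $E^i$ is exponentiable, so it is the iterated pushout of its restrictions. The same therefore holds for $E$. By Lemma 6.5, $E$ is regular and the maps $E^i\to E$ are exact.

Lemma 6.2 now gives $H(d)$. This proves Theorem 6.1. ∎

Since $H(n-1)$ holds, Lemmas 6.3–6.5 are valid from now on with $d=n$, including $n=\omega$.

## 7. Proof of Theorem C(1)

The source of a $k$-fold suspended Segal map with target $\theta$ is the colimit of a zigzag
$$\theta_1\leftarrow C_k\to\theta_2\leftarrow\dots\to\theta_m .$$
Write $\theta_\alpha$ for all its terms. The restriction functor
$$\mathcal C_n/\theta\to\lim_\alpha\mathcal C_n/\theta_\alpha$$
has a left adjoint, which *glues* a compatible family by taking its colimit. The counit is an equivalence at every exponentiable functor. So restriction is fully faithful on exponentiable functors. It remains to prove two statements.

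**(S1)** Gluing a compatible family of regular functors gives a regular functor that restricts to the given family.

**(S2)** A map of regular functors over $\theta$ is exact if its restrictions to the $\theta_\alpha$ are exact.

We use induction on $k$, for all $n$ at once. The case $k=0$ is Lemma 6.5. For $k>0$ write $\theta=\Sigma\theta'$ and $\theta_\alpha=\Sigma\theta'_\alpha$.

The zigzag is contractible. So a compatible family consists of two $n$-categories $A,D$ and compatible regular $(A,D)$-bimodules $M_\alpha$ over the $\theta'_\alpha$. By (1), its gluing is the collage of $M=\operatorname{colim}M_\alpha$. By (S1) for $k-1$, each $M(x,y)$ is regular over $\theta'$ and restricts to the $M_\alpha(x,y)$. By (S2) for $k-1$, $1$-morphisms act exactly on $M$. This proves (S1).

In (S2), the map $\beta_\sigma$ is an equivalence for each $\sigma:\theta'_\alpha\to\theta'$. Both sides preserve colimits in $\sigma$, so $\beta_{01}$ is an equivalence. Lemma 6.4 gives (S2).

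Thus $\mathrm{Reg}$ and $\mathrm{Corr}_n$ are Segal. By Lemmas 2.1 and 5.1(e),
$$\mathrm{Map}(NB,\mathrm{Corr}_n)=\lim_{\theta\to B}\mathrm{Reg}(\theta)^\simeq=\mathrm{Reg}(B)^\simeq .$$

By (P), $\mathrm{Reg}(\theta)$ is a symmetric monoidal subcategory of $(\mathcal C_n/\theta,\times_\theta)$, and base change preserves this structure. So $\mathrm{Corr}_n$ is a commutative monoid in flagged $n$-categories. ∎

## 8. Fibrations and adjoints

Regularity reduces the Conduché condition to $1$-morphisms of the base. Write $E_{abc}$ for the base change of $E_{ac}$ along $B(a,b)\times B(b,c)\to B(a,c)$.

**Proposition 8.1.** *A functor $p:E\to B$ is regular if and only if:*

*(i) its hom functors are regular;*

*(ii) the composition maps $E(x,y)\times E(y,z)\to E_{abc}(x,z)$ are exact;*

*(iii) $\mu_{f,g}$ is an equivalence for all composable $1$-morphisms $f,g$ of $B$.*

*A map of regular functors is exact if and only if it is exact on homs and $\beta_f$ is an equivalence for every $1$-morphism $f$ of $B$.*

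*Proof.* Necessity follows from Theorem A and Lemmas 6.3(i) and 6.4.

Assume (i)–(iii). Restricting (ii) to an identity of $B$ in one variable and using Lemma 5.1(c) shows that vertical whiskerings are exact. So the $E_{ab}$ are regular bimodules. The map
$$E_{ab}\otimes_{E_b}E_{bc}\to E_{abc}$$
is pointwise exact by (ii) and Lemmas 6.3(i) and 5.1(a). By Lemma 6.3(ii), its base change along $\sigma\times\tau$ is $\mu_{\sigma,\tau}$. It is thus an equivalence on fibres by (iii), and an equivalence by Lemma 5.1(b). Hence all $\mu_{\sigma,\tau}$ are equivalences, and $p$ is exponentiable by A(d).

For a map satisfying the stated conditions, Lemma 6.3(iii) shows that $\beta_{ab}$ is pointwise exact with fibres $\beta_f$. Apply Lemmas 5.1(b) and 6.4. ∎

**Proof of Theorem C(2).** Fibrations and their maps are stable under base change, products and passage to homs. By Lemma 5.1(d),(e), it suffices to treat bases in $\mathcal C_d$ with $d$ finite. We use induction on $d$. The case $d=0$ reduces to a point.

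For $d>0$, conditions (i) and (ii) hold by induction. Let $f:a\to b$, and let $x\to f_!x$ be a cocartesian lift. It identifies $E_f(x,-)$ with $E_b(f_!x,-)$. Then $\mu_{f,g}$ becomes $E_g(f_!x,z)\to E_{gf}(x,z)$, which is an equivalence because the lift is cocartesian.

A map $F$ of fibrations is exact on homs by induction. Its map $\beta_f$ becomes $E'_b(Ff_!x,-)\to E'_f(Fx,-)$, which is an equivalence because $F$ preserves cocartesian lifts. ∎

**Lemma 8.2.** *A map $F:E\to E'$ over $B$ with a right adjoint $G$ over $B$ is exact.*

*Proof.* The adjunction restricts to fibres, so
$$\bigl((F_b)_!E_\sigma(x,-)\bigr)(y')\simeq E_\sigma(x,-)\otimes_{E_b}E_b(-,Gy')\simeq E_\sigma(x,Gy').$$
Under this identification, $\beta_\sigma$ is the base change along $\sigma$ of the adjunction equivalence $E(x,Gy')\simeq E'(Fx,y')$. ∎

**Proof of Theorem D.** In an $(\infty,2)$-category, the space of coherent adjunctions is equivalent to the space of left adjoint morphisms [RV]. Hence a cell of a pullback has an adjoint if its components do. It follows that having vertical adjoints is stable under base change and products. It is also detected on cells of $B$, since an invertible $j$-morphism factors through $C_{j-1}$.

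Let $p$ be exponentiable with vertical adjoints, and let $Q\to R$ be a $k$-fold hom functor. If $k+1=n$, its whiskerings are maps of spaces, which are exact. Otherwise every $1$-morphism of a fibre of $Q$ has both adjoints in that fibre. The actions of the fibres on the $Q(x,y)$ are enriched functors to higher categories over $R(a,b)$, so they preserve adjunctions. Every vertical whiskering therefore has a right adjoint over $R(a,b)$, and is exact by Lemma 8.2. So $p$ is regular.

By §7, it remains to show that the gluing $E\to\theta$ of a compatible family $E_\alpha\to\theta_\alpha$ with vertical adjoints has vertical adjoints. Fix $0<j<n$. Call a $j$-morphism of $E$ *admissible* if it has both adjoints or its image in $\theta$ is not an identity.

Equivalences are admissible. A composite of $j$-morphisms in $\theta$, in any direction, is an identity only if both factors are. Also, $j$-morphisms with both adjoints are closed under all compositions. So admissible $j$-morphisms are closed under all compositions. They therefore determine a subobject of $E$, whose nerve consists of the maps $\theta''\to E$ sending every $j$-morphism to an admissible one.

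Each $\theta_\alpha\to\theta$ is injective on cells, so every $E_\alpha\to E$ factors through this subobject. It is therefore all of $E$. The invertible cells of $\theta$ are identities, so $E$ has vertical adjoints. ∎

## 9. Proof of Theorem C(3)

For $n=1$ there is nothing to prove. Let $n\ge2$, and let $K$ be Segal with $\mathrm{Corr}_n\subset K\subset\mathrm{Exp}_n$.

A *$K$-functor* is a functor all of whose base changes to objects of $\Theta_n$ lie in $K$. It is exponentiable by A(b). A *$K$-bimodule* over $\theta\in\Theta_{n-1}$ is a bimodule whose collage lies in $K(\Sigma\theta)$.

**Step 1: tensor products.** Let $M,N$ be composable $K$-bimodules over $\theta,\theta'$. The Segal condition gives a member of $K(\Sigma(\theta,\theta'))$ restricting to both. By A(d), each
$$(M\otimes N)(x,z)\to\theta\times\theta'$$
is one of its hom functors, and so is exponentiable.

If $\theta$ or $\theta'$ is a point, then $M\otimes N$ is again a $K$-bimodule. Every bimodule over a point is regular, hence a $K$-bimodule. So $K$-bimodules are closed under restriction along functors in either variable.

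**Step 2: the vertical whiskerings of a $K$-functor are exact.** By Lemma 5.1(d), it suffices to consider a map $F:X\to X'$ over $\theta$ given by the action of a $1$-morphism on a $K$-bimodule. By Step 1, $F$ is itself a $K$-bimodule, with $[1]$ acting on one side and $*$ on the other.

The inclusion $\{1\}\subset[1]$ is a map of fibrations over $[1]$. By C(2) it defines a regular $[1]$-module of either variance. Tensor $F$ with the one of opposite variance. By (2) and Step 1, the functor
$$Z=(X\times[1])\sqcup_{X\times\{1\}}X'\longrightarrow\theta\times[1]$$
is exponentiable. By (1), $Z$ is the collage of $(X,X',X'(F-,-))$.

Let $\sigma:U\to\theta(a,b)$, regarded as a map to the hom from $(a,0)$ to $(b,0)$. Let $\tau$ be the morphism $(b,0)\to(b,1)$. Then $\mu_{\sigma,\tau}$ for $Z$ is
$$X_\sigma(x,-)\otimes_{X_b}X'_b(F-,y')\longrightarrow X'_\sigma(Fx,y').$$
This is the map $\beta_\sigma$ for $F$. It is an equivalence by A(d), so $F$ is exact.

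**Step 3: passage to homs.** Let $K'(\theta)$ consist of those $X\to\theta$ for which $\Sigma X\to\Sigma\theta$ lies in $K$. By Corollary 3.1 and the description of regular collages,
$$\mathrm{Corr}_{n-1}\subset K'\subset\mathrm{Exp}_{n-1}.$$

The presheaf $K'$ is Segal. Its Segal maps are monomorphisms, because restriction is fully faithful on exponentiable functors (§7). For surjectivity, take a compatible family $X_\alpha\to\theta_\alpha$ in $K'$. Its suspension extends to a member of $K(\Sigma\theta)$. Both fibres of this extension are points, so it has the form $\Sigma X$. Then $X\in K'(\theta)$ extends the family.

By Step 1, restricting a $K$-bimodule to one object on each side gives a $K$-bimodule. So the hom functors of a $K$-functor are $K'$-functors.

Applying Steps 2 and 3 repeatedly shows that all iterated hom functors of a $K$-functor have exact vertical whiskerings. Hence every $K$-functor is regular, and $K=\mathrm{Corr}_n$. ∎
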